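\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{[\![#1]\!]}

\begin{document}

\title{Spin gaps imply pseudogaps in strongly interacting Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Much of what we believe about the spectra of correlated normal states is inferred from thermodynamics. In particular, a suppressed spin susceptibility (a ``spin gap'') is routinely taken as evidence for missing single particle spectral weight (a ``pseudogap''). This article proves two inequalities behind that inference. The first holds for short-range lattice fermions in any phase and at any temperature. It shows that an activated susceptibility forces a pseudogap at least as wide as the spin gap, at every momentum, and its dependence on temperature is optimal. The second holds throughout the BCS-BEC crossover, including unitarity, and does not involve the short-distance cutoff. It states that the Pauli susceptibility computed from the exact spectrum is at most the true susceptibility times the normalized fluctuations of zero-momentum pairs. It is an equality for both the ideal gas and the atomic limit.
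\end{abstract}

\maketitle

\section{Introduction}

In this article I ask what the spin susceptibility $\chi$ of a Fermi gas can tell us about its single particle spectrum. Without interactions the two carry the same information, as $\chi$ is a thermal average of the density of states. With strong interactions that formula fails, and the word ``pseudogap'' has come to cover three separate things: a loss of spectral weight near the Fermi level, a drop in $\chi$, and the presence of uncondensed pairs. Mueller's review \cite{mueller} describes each of these, and traces much of the disagreement about the unitary gas to the choice among them. Here I show that they are tied together by exact inequalities.

In section~\ref{what} I state the two results. Sections~\ref{local} and \ref{pair} contain the proofs. In section~\ref{probes} I show that the bounds are saturated, and discuss what they mean for experiments. Section~\ref{outlook} lists the questions which remain open.

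The evidence connecting these phenomena has mainly come from simulations and approximate theories \cite{trivedi,tajima}. Tajima et al., for example, found within a T-matrix theory that $\chi$ and the density of states peak at similar temperatures \cite{tajima}. Since the review, Monte-Carlo studies have mapped out $\chi$ in the crossover \cite{jensen,richie,rammel}, with Jensen et al.\ placing the pseudogap regime at unitarity below about $0.2\,T_F$. Meanwhile, momentum-resolved spectroscopy has found a pseudogap in the homogeneous unitary gas \cite{li}, which has been modeled by pairing fluctuation theory \cite{chen}. To my knowledge, no approximation-free bound on the spectrum in terms of $\chi$ has been available at nonzero temperature.

I will work on a finite periodic lattice of $V$ sites, where every step is finite-dimensional linear algebra. None of the constants depend on $V$. I set $\hbar$, $k_B$, and the lattice spacing to one, and write $\beta=1/T$.

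\subsection{The challenge of relating thermodynamics to spectra}\label{challenge}

Two simple examples show that something needs to be proved. First, a lattice of isolated, singly occupied repulsive sites has a large spectral gap and a Curie susceptibility. Thus a pseudogap does not imply a spin gap. Second, add the term $JM^2/V$ to an ideal gas, where $M=N_\uparrow-N_\downarrow$. For large $V$ the spectrum is unchanged, yet $1/\chi$ increases by $2J$. Thus a spin gap need not imply a pseudogap either. A valid argument must use some property of the interactions which excludes the second example. I will use first their short range, and then their attractive sign.

Several exact results lie nearby. For ground states, Watanabe related a neutral gap to a vanishing susceptibility \cite{watanabe}, and Tasaki and Watanabe showed that long-range order excludes a charge gap \cite{tasaki}. For attractive fermions, Lieb's reflection positivity \cite{lieb} yields the upper bound on $\chi$ of Kubo and Kishi \cite{kubo}. The positivity of the auxiliary-field measure also lets one bound other correlation functions by those of pairs \cite{weingarten,dlee}, and I borrow this idea in section~\ref{pair}.

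Lower bounds on thermal variances were obtained by Anshu et al.\ \cite{anshu}, and have recently been made extensive at all temperatures without assuming that correlations decay \cite{convex}. A bound which is uniform over all local Hamiltonians must, however, be exponentially small at low temperature, and cannot tell a metal from a gapped state.

Closest to the present work is Lee's study of strong-to-weak symmetry breaking \cite{jylee}, where correlation functions at imaginary time $\beta/2$ play the role of an order parameter \cite{wightman}. Lee uses an uncertainty relation on the square root of the density matrix to bound a charge variance from below. His bound is conditional: one must assume that a conjugate quantity has sufficiently short-ranged correlations. Both of my proofs begin with an uncertainty relation of this kind. The new steps are the two ways of controlling the conjugate quantity, neither of which assumes any decay of correlations.

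\section{What does a spin gap imply?}\label{what}

Let $K=H-\mu N$ be translation invariant and commute with $M$. Its eigenstates $|n\rangle$ have energies $E_n$, and weights $p_n$ in the thermal state $\rho=e^{-\beta K}/Z$. The susceptibility per site is
\begin{equation}
\chi=\beta\Var(M)/V.
\end{equation}
If $c$ removes a spin-up fermion from a normalized orbital $\phi$, the spectral density of that orbital is
\begin{equation}\label{spec}
A_\phi(\omega)=2\pi\sum_{mn}(p_m+p_n)|\langle m|c|n\rangle|^2
\delta(\omega-E_n+E_m).
\end{equation}
Here $\omega$ is measured from $\mu$, and $\int A_\phi\,d\omega/2\pi=1$. A plane wave gives the usual $A_k(\omega)$. An orbital on a single site gives the density of states. A wave packet of radius $\ell$ gives $A_k(\omega)$ with momentum resolution $1/\ell$.

\subsection{Short-range interactions}

Take a $d$-dimensional cubic lattice, with any fixed number of orbitals per site. Suppose $K$ is a sum of bounded, finite-range terms, each even in the fermion operators. The fermionic Lieb-Robinson bound \cite{lr} then provides constants $C_0\geq1$ and $v$, independent of $V$, such that
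\begin{equation}\label{lrb}
\|\{f_x(t),f_y\}\|\leq C_0\,e^{v|t|-|x-y|}.
\end{equation}
Here $f_x$ creates or annihilates a fermion in any normalized orbital on site $x$, $f_x(t)=e^{iKt}f_xe^{-iKt}$, and $|x|=\max_j|x_j|$ is measured on the torus. This is the only consequence of locality that I need. It defines a thermal length
\begin{equation}
\lambda=1+\beta v.
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\em Let $\phi$ be supported on $|x|\leq\ell$, and let
\begin{equation}
W=\int_{\omega_0-T}^{\omega_0+T}\frac{d\omega}{2\pi}A_\phi(\omega)>0
\end{equation}
be its weight near any frequency $\omega_0$. For every $T>0$,
\begin{equation}\label{one}
T\chi\geq\frac{W e^{-\beta|\omega_0|}}{C_1\,\ell_*^{\,d}},
\end{equation}
where $C_1=500\,C_0(8d+8)^d$ and}
\begin{equation}
\ell_*=\ell+\lambda\left[1+\beta|\omega_0|+\ln(1/W)\right].
\end{equation}

In words, spectral weight at $\omega_0$ guarantees a Boltzmann population of free spins in each thermal volume. Nothing is assumed about the strength or sign of the interactions, or about the phase of the system.

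To see the pseudogap, define the spin gap at temperature $T$ by $T\chi=e^{-\beta\Delta_\chi}$. For an activated susceptibility, $\Delta_\chi$ tends to the activation energy as $T\to0$. Then for all $|\omega_0|\leq\Delta_\chi$,
\begin{equation}\label{gap}
W\leq C_1\left[\ell+\lambda(1+2\beta\Delta_\chi)\right]^d
e^{-\beta(\Delta_\chi-|\omega_0|)}.
\end{equation}
Indeed, this is trivial if $W<e^{-\beta\Delta_\chi}$, and otherwise one inserts $\ln(1/W)\leq\beta\Delta_\chi$ into Eq.~(\ref{one}). The prefactor is polynomial in $\beta$. Thus the spectral weight is exponentially small across the whole spin gap, on both sides of the Fermi level and at every momentum.

\subsection{Dilute Fermi gases}

The velocity $v$ diverges as the range of the interactions is taken to zero, so cold gases need a different bound. I describe them by the standard lattice model
\begin{equation}\label{hub}
K=\sum_{k\sigma}(\epsilon_k-\mu)c^\dagger_{k\sigma}c_{k\sigma}
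-U\sum_x n_{x\uparrow}n_{x\downarrow},
\end{equation}
with $U\geq0$ and any dispersion $\epsilon_k=\epsilon_{-k}$. The zero-range gas is reached by shrinking the lattice spacing, with $U$ tuned to fix the scattering length.

The weight of the state $k$ near the Fermi level is measured by its Green's function at imaginary time $\beta/2$,
\begin{equation}\label{gk}
g_k=\Tr\rho^{1/2}c_{k\sigma}\rho^{1/2}c_{k\sigma}^\dagger
=\int\frac{d\omega}{2\pi}\frac{A_k(\omega)}{2\cosh(\beta\omega/2)}.
\end{equation}
It is non-negative, even in $k$, and independent of spin. From it I form
\begin{equation}
\chi_A=\frac{2\beta}{V}\sum_k g_k^2.
\end{equation}
This is the susceptibility one would guess from the spectrum. For an ideal gas it is the Pauli formula. For a two-branch BCS spectrum it is Yosida's \cite{yosida}.

To quantify pairing, choose weights $w_k=w_{-k}\geq0$, not all zero, and define
\begin{align}
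B&=\sum_k w_k\,c_{-k\downarrow}c_{k\uparrow},\\
R&=\frac{\langle B^\dagger B+BB^\dagger\rangle
+2\Tr\rho^{1/2}B\rho^{1/2}B^\dagger}{\sum_kw_k^2}.\label{rdef}
\end{align}
The number $R$ is the noise of zero-momentum pairs, normalized so that $R=1$ in an ideal gas.

\medskip\noindent{\bf Theorem 2.} {\em For the model in Eq.~(\ref{hub}), in any dimension and for all $U\geq0$, $\mu$, and $T>0$,
\begin{equation}\label{twow}
\Big(\sum_kw_kg_k\Big)^2\leq\frac R2\,\Var(M)\sum_kw_k^2 .
\end{equation}
In particular, with $w_k=g_k$,}
\begin{equation}\label{two}
\chi_A\leq R\,\chi .
\end{equation}

Each of the three meanings of ``pseudogap'' appears once in Eq.~(\ref{two}). The cutoff does not appear at all. The inequality therefore carries over to the zero-range gas, at any scattering length, whenever these three quantities have continuum limits.

One can trade $R$ for a more familiar number. Let $N_0$ be the largest eigenvalue of the matrix $\langle c^\dagger_{k\uparrow}c^\dagger_{-k\downarrow}c_{-k'\downarrow}c_{k'\uparrow}\rangle$. This is the largest occupation of any zero-momentum pair state \cite{yang}. It is of order $V$ in a pair condensate, and stays finite when pair correlations are short-ranged. By definition $\langle B^\dagger B\rangle\leq N_0\sum w_k^2$, and the anticommutation relations give $\langle[B,B^\dagger]\rangle\leq\sum w_k^2$. By the Cauchy-Schwarz inequality, the trace in Eq.~(\ref{rdef}) is at most $(\langle B^\dagger B\rangle\langle BB^\dagger\rangle)^{1/2}$. Hence
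\begin{equation}
R\leq\left(\sqrt{N_0}+\sqrt{N_0+1}\right)^2\leq4N_0+2.
\end{equation}
Now let $W_k(E)$ be the weight of $A_k$ in $|\omega|\leq E$. Equation~(\ref{gk}) gives $W_k(E)\leq2e^{\beta E/2}g_k$, so
\begin{equation}\label{window}
\frac1V\sum_kW_k(E)^2\leq(8N_0+4)\,e^{\beta E}\,T\chi .
\end{equation}
As long as $N_0$ is not exponentially large, an activated susceptibility again empties the spectrum out to the activation energy.

\section{The bound from locality}\label{local}

Both proofs treat operators as vectors, with inner product $(X,Y)=\Tr X^\dagger Y$ and norm $\|X\|_2$. I reserve $\|X\|$ for the operator norm. The vector
\begin{equation}
X_M=(M-\langle M\rangle)\rho^{1/2}
\end{equation}
has $\|X_M\|_2^2=\Var(M)$. The strategy is to find a second vector whose overlap with $X_M$ is a spectral weight, and whose length can be controlled.

\subsection{Filtered operators}

Let $c_x$ annihilate a spin-up fermion in the orbital $\phi$ translated by $x$. Define
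\begin{equation}
a_x=\int dt\,\gamma(t)\,e^{i\omega_0t}c_x(t),\qquad
\gamma(t)=\frac{e^{-t^2/2\beta^2}}{\sqrt{2\pi}\,\beta}.
\end{equation}
This multiplies $\langle m|c_x|n\rangle$ by $e^{-\beta^2(\omega-\omega_0)^2/2}$, where $\omega=E_n-E_m$. Such filters, and the map $\partial_x$ below, are borrowed from the theory of quantum Gibbs samplers \cite{gibbs}.

The operator $a_x^{(s)}=\rho^{-s}a_x\rho^{s}$ carries an additional factor $e^{-s\beta\omega}$. Completing the square,
\begin{equation}\label{as}
a_x^{(s)}=e^{s^2/2-s\beta\omega_0}\int dt\,\gamma(t)\,e^{i(\omega_0-sT)t}c_x(t).
\end{equation}
Since $\|c_x\|=1$, the prefactor bounds $\|a^{(s)}_x\|$.

Let $\alpha_x=\rho^{1/4}a_x\rho^{1/4}$. Using $p_m+p_n=2\sqrt{p_mp_n}\cosh(\beta\omega/2)$, its squared length is
\begin{equation}
I=\|\alpha_x\|_2^2=\int\frac{d\omega}{2\pi}
\frac{A_\phi(\omega)\,e^{-\beta^2(\omega-\omega_0)^2}}{2\cosh(\beta\omega/2)}.
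\end{equation}
On the window $|\omega-\omega_0|\leq T$ the Gaussian is at least $e^{-1}$, and the denominator is at most $2e^{(\beta|\omega_0|+1)/2}$. Therefore
\begin{equation}\label{ibound}
\tfrac19\,We^{-\beta|\omega_0|/2}\leq I\leq\tfrac12 .
\end{equation}

\subsection{An uncertainty relation}

Introduce the linear map
\begin{equation}
\partial_xX=a_x^{(-1/4)}X-Xa_x^{(1/4)},
\end{equation}
which is built so that, for any operator $O$,
\begin{equation}\label{der}
\partial_x(\rho^{1/4}O\rho^{1/4})=\rho^{1/4}[a_x,O]\rho^{1/4}.
\end{equation}
Because $M$ is conserved, $[a_x,M]=a_x$, and so $\partial_xX_M=\alpha_x$. The vector
\begin{equation}
D=\sum_x\partial_x^\dagger\alpha_x
\end{equation}
thus has overlap $(X_M,D)=VI$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{cs}
V^2I^2\leq\Var(M)\,\|D\|_2^2 .
\end{equation}

It remains to show that $\|D\|_2^2$ is of order $VI$. This is not automatic. The squared length of a generic sum over sites is of order $V^2$ when correlations are long-ranged. What saves us is that each term in
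\begin{equation}\label{dd}
\|D\|_2^2=\sum_{xy}(\partial_x^\dagger\alpha_x,\partial_y^\dagger\alpha_y)
=\sum_{xy}(\alpha_x,\partial_x\partial_y^\dagger\alpha_y)
\end{equation}
can be written as a commutator.

\subsection{Near and distant terms}

I bound the terms of Eq.~(\ref{dd}) in two ways. Write $\kappa=\cosh(\beta\omega_0/2)$.

By Eq.~(\ref{as}), the norm of the map $\partial_x$ is at most $2e^{1/32}\cosh(\beta\omega_0/4)$. The first form in Eq.~(\ref{dd}) then gives, for all $x$ and $y$,
\begin{equation}\label{near}
|(\partial_x^\dagger\alpha_x,\partial_y^\dagger\alpha_y)|\leq5\kappa I .
\end{equation}

For distant sites, multiply out the definitions to find $\partial_y^\dagger\alpha_y=\rho^{1/4}h_y\rho^{1/4}$, with
\begin{equation}
h_y=a_y^{(-1/2)\dagger}a_y-a_y\,a_y^{(1/2)\dagger}.
\end{equation}
Equation~(\ref{der}) and H\"older's inequality, $\|\rho^{1/4}O\rho^{1/4}\|_2\leq\|O\|$, turn the second form in Eq.~(\ref{dd}) into
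\begin{equation}\label{far1}
|(\alpha_x,\partial_x\partial_y^\dagger\alpha_y)|\leq\sqrt I\,\|[a_x,h_y]\| .
\end{equation}
The identity $[a,bb']=\{a,b\}b'-b\{a,b'\}$ and Eq.~(\ref{as}) give
\begin{equation}\label{far2}
\|[a_x,h_y]\|\leq4e^{1/8}\kappa\,\eta_{xy},
\end{equation}
where
\begin{equation}
\eta_{xy}=\iint dt\,dt'\,\gamma(t)\gamma(t')
\max_\#\|\{c_x(t),c_y^\#(t')\}\|,
\end{equation}
and $c^\#$ stands for $c$ or $c^\dagger$.

This anticommutator is at most $2$. We can also expand each orbital over its $(2\ell+1)^d\leq e^{2d\ell}$ sites and apply Eq.~(\ref{lrb}), which bounds it by
\begin{equation}
z=C_0\,e^{v|t-t'|+2(d+1)\ell-|x-y|}.
\end{equation}
Since $\lambda\geq1$, we have $\min(2,z)\leq2z^{1/\lambda}$. The difference $t-t'$ is Gaussian with variance $2\beta^2$, so the average of $e^{v|t-t'|/\lambda}$ is at most $2e^{(\beta v/\lambda)^2}\leq2e$. Thus
\begin{equation}\label{far3}
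\eta_{xy}\leq4e\,C_0\,e^{[2(d+1)\ell-|x-y|]/\lambda}.
\end{equation}

Now split the sum over $y$ at the radius
\begin{equation}
r_*=4(d+1)\ell+\lambda\ln(1/I).
\end{equation}
For $|x-y|>r_*$, the exponential in Eq.~(\ref{far3}) is at most $\sqrt I\,e^{-|x-y|/2\lambda}$. Moreover, as $|x|\geq\sum_j|x_j|/d$,
\begin{equation}
\sum_xe^{-|x|/2\lambda}\leq\coth^d\!\Big(\frac1{4d\lambda}\Big)\leq(5d\lambda)^d .
\end{equation}
Use Eq.~(\ref{near}) inside $r_*$ and Eqs.~(\ref{far1})--(\ref{far3}) outside. With $16e^{9/8}<50$, the result is
\begin{equation}
\|D\|_2^2\leq V\kappa I\left[5(2r_*+1)^d+50C_0(5d\lambda)^d\right].
\end{equation}
By Eq.~(\ref{ibound}), both $2r_*+1$ and $5d\lambda$ are at most $(8d+8)\ell_*$. Equation~(\ref{cs}) then becomes
\begin{equation}
T\chi\geq\frac{I}{55\,C_0\,\kappa\,(8d+8)^d\,\ell_*^{\,d}} .
\end{equation}
Inserting Eq.~(\ref{ibound}) and $\kappa\leq e^{\beta|\omega_0|/2}$ proves Theorem~1.

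The only properties of $M$ used were $[M,K]=0$ and $[c_x,M]=c_x$. The theorem therefore also holds in a Zeeman field, and with the compressibility $\partial n/\partial\mu$ in place of $\chi$.

\section{The bound from attraction}\label{pair}

\subsection{A second uncertainty relation}

Let $\psi=\rho^{1/2}$, and define the anti-Hermitian maps
\begin{equation}
\mathcal T_\sigma X=\sum_kw_k
\left(c_{k\sigma}Xc^\dagger_{k\sigma}-c^\dagger_{k\sigma}Xc_{k\sigma}\right).
\end{equation}
The conjugate vector is now $\Psi=(\mathcal T_\uparrow-\mathcal T_\downarrow)\psi$. The gas is balanced, so $X_M=M\psi$. Cyclicity of the trace and $c_{k\uparrow}M=(M+1)c_{k\uparrow}$ give
\begin{equation}
\Tr M\psi c^\dagger_{k\uparrow}\psi c_{k\uparrow}
=\Tr M\psi c_{k\uparrow}\psi c^\dagger_{k\uparrow}+g_k .
\end{equation}
For spin down the last term changes sign. Hence $(X_M,\Psi)=-2\sum_kw_kg_k$, and
\begin{equation}\label{unc}
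4\Big(\sum_kw_kg_k\Big)^2\leq\Var(M)\,\|\Psi\|_2^2 .
\end{equation}
So far nothing has depended on the sign of $U$. Theorem~2 will follow once I show that, for attractive interactions,
\begin{equation}\label{goal}
\|\Psi\|_2^2\leq2R\sum_kw_k^2 .
\end{equation}

\subsection{Auxiliary fields}

Write the Hilbert space as a product of two copies of the spinless Fock space. From here on $c_x$ is the spinless operator for site $x$, with $c_{x\uparrow}=c_x\otimes1$ and $c_{x\downarrow}=(-1)^{N_\uparrow}\otimes c_x$. The sign factor cancels in every expression below, as $c_\downarrow$ and $c_\downarrow^\dagger$ occur in pairs around operators which conserve $N_\uparrow$. In position space $w_k$ becomes a real, symmetric, positive semidefinite matrix $w_{xy}$, and $B=\sum w_{xy}c_{x\downarrow}c_{y\uparrow}$.

For a real $V\times V$ matrix $Q$, let $\Gamma=\Gamma(Q)$ be the spinless operator which applies $Q$ to every particle. It obeys
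\begin{equation}\label{gam}
c_x\Gamma=\sum_yQ_{xy}\Gamma c_y,\qquad
\Gamma c_x^\dagger=\sum_yQ_{yx}c_y^\dagger\Gamma ,
\end{equation}
and $\Gamma(Q)\Gamma(Q')=\Gamma(QQ')$.

Break $e^{-\beta K/2}$ into Trotter steps of length $\delta$. The one-body factor in each step has the form $\Gamma\otimes\Gamma$ with real $Q$, because $\epsilon_k$ is even. For the interaction I use a discrete auxiliary field \cite{hirsch},
\begin{equation}
e^{\delta Un_\uparrow n_\downarrow}
=\frac12\sum_{s=\pm1}(1+s\zeta n_\uparrow)(1+s\zeta n_\downarrow),
\end{equation}
with $\zeta=\sqrt{e^{\delta U}-1}$. This is real precisely because $U\geq0$. Consequently $\psi$ is the limit, as $\delta\to0$, of normalized vectors
\begin{equation}\label{mix}
\psi_\delta\propto\mathbb E[\Gamma(Q)\otimes\Gamma(Q)],
\end{equation}
where $\mathbb E$ is an average over finitely many real matrices $Q$.

An inner product of two such vectors involves two independent samples, $\Gamma_1$ and $\Gamma_2$. Let $P=(\Gamma_1,\Gamma_2)=\det(1+Q_1^{\mathsf T}Q_2)$, and write
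\begin{equation}
\av F=\mathbb E[P^2F]\,/\,\mathbb E[P^2].
\end{equation}
This is an average with non-negative weights. In what follows $P^2F$ is always a polynomial in the entries of $Q_1$ and $Q_2$, so relations derived for $P\neq0$ extend to $P=0$ by continuity.

\subsection{Wick's theorem}

The space of spinless operators is itself a Fock space with $2V$ modes. Let $\Pi X=(-1)^NX(-1)^N$, and set
\begin{equation}
l_xX=c_xX,\qquad r_xX=(\Pi X)c_x .
\end{equation}
The adjoints are $l_x^\dagger X=c_x^\dagger X$ and $r_x^\dagger X=\Pi(Xc_x^\dagger)$. One checks directly that these are real operators obeying canonical anticommutation relations. I collect them as $b=(l,r)$.

By Eq.~(\ref{gam}), $\Gamma$ is annihilated by
\begin{equation}
l_x-\sum_yQ_{xy}r_y\quad\text{and}\quad r_x^\dagger+\sum_yQ_{yx}l_y^\dagger .
\end{equation}
These are $V$ annihilation and $V$ creation operators, whose orbitals span orthogonal complements. Thus $\Gamma$ is a real Slater determinant.

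On even operators, $r_y^\dagger l_xX=c_xXc_y^\dagger$ and $l_x^\dagger r_yX=c_x^\dagger Xc_y$. The spinless version of $\mathcal T_\sigma$ is therefore a one-body operator,
\begin{equation}
\mathcal T=\sum_{ij}\tau_{ij}b_i^\dagger b_j,\qquad
\tau=\begin{pmatrix}0&-w\\ w&0\end{pmatrix}.
\end{equation}
Define the real matrix $G_{ij}=(\Gamma_1,b_j^\dagger b_i\Gamma_2)/P$. Wick's theorem for two Slater determinants \cite{lowdin} states that
\begin{align}
(\Gamma_1,\mathcal T\Gamma_2)&=P\Tr\tau G,\\
(\Gamma_1,\mathcal T^2\Gamma_2)&=P\left[(\Tr\tau G)^2+\Tr\tau(1-G)\tau G\right].
\end{align}
The vector $\Psi_\delta=(\mathcal T_\uparrow-\mathcal T_\downarrow)\psi_\delta$ is proportional to $\mathbb E[\mathcal T\Gamma\otimes\Gamma-\Gamma\otimes\mathcal T\Gamma]$. As $\mathcal T^\dagger=-\mathcal T$, its squared length is
\begin{align}
\|\Psi_\delta\|_2^2&=\frac{2\,\mathbb E[(\Gamma_1,\mathcal T\Gamma_2)^2
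-P\,(\Gamma_1,\mathcal T^2\Gamma_2)]}{\mathbb E[P^2]}\nonumber\\
&=\Tr w^2+2\av{\Tr\tau S\tau S},\label{len}
\end{align}
where $S=G-1/2$. The disconnected terms $(\Tr\tau G)^2$ have canceled, because $\Psi$ is odd under spin reversal.

\subsection{Comparison with pair fluctuations}

Let $\hat w=w\oplus w$. Then $\tau=\hat w^{1/2}\tau_0\hat w^{1/2}$, where $\tau_0$ is an orthogonal matrix. With $\hat S=\hat w^{1/2}S\hat w^{1/2}$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{key}
\Tr\tau S\tau S=\Tr(\tau_0\hat S)^2\leq\Tr\hat S\hat S^{\mathsf T}
=\sum_{p,q\in\{l,r\}}\mathcal N(S^{pq}).
\end{equation}
Here $S^{pq}$ are the four $V\times V$ blocks of $S$, and $\mathcal N(Y)=\Tr wYwY^{\mathsf T}$.

Each block is a pair correlation function. In Eq.~(\ref{mix}) the two spin states see the same $\Gamma$, so each supplies one factor of the same block of $G$:
\begin{align}
(\psi_\delta,B\psi_\delta B^\dagger)&=\av{\mathcal N(G^{lr})},\nonumber\\
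(\psi_\delta,B^\dagger\psi_\delta B)&=\av{\mathcal N(G^{rl})},\nonumber\\
(\psi_\delta,\{B,B^\dagger\}\psi_\delta)&=\av{\mathcal N(G^{ll})+\mathcal N(1-G^{ll})},\nonumber\\
(\psi_\delta,\psi_\delta\{B,B^\dagger\})&=\av{\mathcal N(G^{rr})+\mathcal N(1-G^{rr})}.
\end{align}
For example, the first line is $\sum w_{xy}w_{x'y'}\av{G^{lr}_{xx'}G^{lr}_{yy'}}$. The last uses $r_y^\dagger r_xX=Xc_xc_y^\dagger$.

The off-diagonal blocks of $G$ and $S$ agree. For the diagonal blocks,
\begin{equation}
\mathcal N(G^{pp})+\mathcal N(1-G^{pp})=2\mathcal N(S^{pp})+\tfrac12\Tr w^2 .
\end{equation}
Substitute these relations into Eqs.~(\ref{len}) and (\ref{key}). The terms in $\Tr w^2$ cancel. Letting $\delta\to0$,
\begin{equation}
\|\Psi\|_2^2\leq2\langle B^\dagger B+BB^\dagger\rangle
+4\Tr\rho^{1/2}B\rho^{1/2}B^\dagger .
\end{equation}
This is Eq.~(\ref{goal}), and Theorem~2 is proved.

\section{Limiting cases and experimental probes}\label{probes}

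\subsection{How tight are the bounds?}

Each factor in Eq.~(\ref{one}) is needed.

{\em The Boltzmann factor.} A flat noninteracting band at energy $\omega_0$ has $W=1$ and $T\chi\leq2e^{-\beta|\omega_0|}$.

{\em The first power of $W$.} Take isolated sites with $K=U(n_\uparrow+n_\downarrow-n_\uparrow n_\downarrow)$ and $U>T$. Singly and doubly occupied states are degenerate, so there is a pole at $\omega=0$. Its weight is exactly $T\chi$, which can be arbitrarily small.

{\em The thermal volume.} Take an ideal Dirac semimetal, with Bloch Hamiltonian $h=\sum_j\gamma_j\sin k_j$ and anticommuting orbital matrices $\gamma_j$. In the thermodynamic limit $T\chi=O(T^d)$. A smooth packet at $k=0$ has $\|h\phi\|\leq T/2$ once $\ell$ is a sufficiently large multiple of $\beta$. Chebyshev's inequality then gives $W\geq3/4$ at $\omega_0=0$. The two sides of Eq.~(\ref{one}) therefore agree up to a constant as $T\to0$, in every dimension.

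Equation~(\ref{two}) is an equality at both ends of the lattice crossover. For $U=0$, with occupation numbers $n_k$, one has $g_k^2=n_k(1-n_k)$, so $\chi_A=\chi$. Also $R=1$, because $n_k^2+(1-n_k)^2+2n_k(1-n_k)=1$. In the opposite limit of no hopping, let $p_0$, $p_1$, and $p_2$ be the probabilities of the states $|0\rangle$, $|\!\uparrow\rangle$, and $|\!\uparrow\downarrow\rangle$ on one site. Then
\begin{equation}
\begin{gathered}
g_k=\sqrt{p_1}\left(\sqrt{p_0}+\sqrt{p_2}\right),\qquad T\chi=2p_1,\\
R=\left(\sqrt{p_0}+\sqrt{p_2}\right)^2 .
\end{gathered}
\end{equation}
Thus $\chi_A=R\chi$ for every $U$, $\mu$, and $T$.

\subsection{The unitary gas}

Let $\chi_0$ be the susceptibility of an ideal gas at the same density and temperature. Equation~(\ref{two}) can be written
\begin{equation}\label{trade}
\frac{\chi_0}{\chi}\leq\frac{\chi_0}{\chi_A}\times R .
\end{equation}
Every factor is one in the ideal gas. Any suppression of $\chi$ must be accounted for by missing spectral weight, by enhanced pair fluctuations, or by both. These are the two features which Ref.~\cite{mueller} groups under its broad definition of a pseudogap.

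This bears on the Fermi liquid interpretation of the unitary gas. Nascimb\`ene et al.\ extrapolated from the polarized normal phase to obtain $\chi/\chi_0=0.54$ and a Landau parameter $F_0^a=1.1(1)$ \cite{paris}. Within Landau's theory, sharp quasiparticles of residue $Z$ contribute $Z^2(1+F_0^a)\chi$ to $\chi_A$, and the incoherent background can only add to this. Equation~(\ref{two}) then requires
\begin{equation}
Z^2(1+F_0^a)\leq R .
\end{equation}
If those parameters describe the balanced gas above $T_c$, a residue near one is only possible with pair noise about twice that of an ideal gas, or more.

The bound can be tested without analytic continuation. In Monte-Carlo calculations $g_k$, $R$, and $\chi$ are all imaginary-time observables. In photoemission one may restrict the integral in Eq.~(\ref{gk}) to the frequencies which are measured. This underestimates $\chi_A$, so together with a measurement of $\chi$ it gives a valid lower bound on $R$. Any approximate theory which predicts all three quantities must also obey Eq.~(\ref{two}).

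\section{Outlook}\label{outlook}

The results order the competing definitions of a pseudogap. With short-range interactions, an activated spin susceptibility is the stronger condition. It implies a spectral pseudogap of at least the same width, while the converse is false. This applies to lattice models of the cuprates as well as to cold atoms, and does not depend on what causes the spin gap. In the BCS-BEC crossover the implication becomes quantitative, with the pair noise as the conversion factor.

I should be clear about what has not been shown. The constant in Theorem~1 is large, so that bound is informative only when $T\chi\ll\lambda^{-d}$. Theorem~2 has no such constant, but it loses force near and below $T_c$, where $R$ becomes large. I have not bounded $R$ in terms of $T/T_F$ and the scattering length alone. Furthermore, a modest reduction of $\chi_A$ may come from broadening rather than from a dip. The inequalities therefore do not decide whether the density of states at unitarity has a local minimum.

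The natural next question is whether $R$ can be replaced by a pure number for contact attraction. That number could not be smaller than $2$, the value reached by isolated sites at half filling and large $U$. Such a bound would let one constrain the spectrum from the susceptibility alone, through the superfluid transition.

\begin{thebibliography}{99}

\bibitem{mueller}
E. J. Mueller, Pseudogaps in strongly interacting Fermi gases, arXiv:1701.04838; Rep. Prog. Phys. {\bf 80}, 104401 (2017).

\bibitem{trivedi}
N. Trivedi and M. Randeria, Deviations from Fermi-liquid behavior above $T_c$ in 2D short coherence length superconductors, Phys. Rev. Lett. {\bf 75}, 312 (1995).

\bibitem{tajima}
H. Tajima, T. Kashimura, R. Hanai, R. Watanabe, and Y. Ohashi, Uniform spin susceptibility and spin-gap phenomenon in the BCS-BEC-crossover regime of an ultracold Fermi gas, Phys. Rev. A {\bf 89}, 033617 (2014).

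\bibitem{jensen}
S. Jensen, C. N. Gilbreth, and Y. Alhassid, Pairing correlations across the superfluid phase transition in the unitary Fermi gas, Phys. Rev. Lett. {\bf 124}, 090604 (2020); Pseudogap regime of the unitary Fermi gas with lattice auxiliary-field quantum Monte Carlo in the continuum limit, arXiv:2408.16676.

\bibitem{richie}
A. Richie-Halford, J. E. Drut, and A. Bulgac, Emergence of a pseudogap in the BCS-BEC crossover, Phys. Rev. Lett. {\bf 125}, 060403 (2020).

\bibitem{rammel}
L. Rammelm\"uller, Y. Hou, J. E. Drut, and J. Braun, Pairing and the spin susceptibility of the polarized unitary Fermi gas in the normal phase, Phys. Rev. A {\bf 103}, 043330 (2021).

\bibitem{li}
X. Li et al., Observation and quantification of the pseudogap in unitary Fermi gases, Nature {\bf 626}, 288 (2024).

\bibitem{chen}
C. Li et al., Spectral study of the pseudogap in unitary Fermi gases, arXiv:2603.06102.

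\bibitem{watanabe}
H. Watanabe, Energy gap of neutral excitations implies vanishing charge susceptibility, arXiv:1609.09543.

\bibitem{tasaki}
H. Tasaki and H. Watanabe, Off-diagonal long-range order implies vanishing charge gap, arXiv:2105.10692.

\bibitem{lieb}
E. H. Lieb, Two theorems on the Hubbard model, Phys. Rev. Lett. {\bf 62}, 1201 (1989).

\bibitem{kubo}
K. Kubo and T. Kishi, Rigorous bounds on the susceptibilities of the Hubbard model, Phys. Rev. B {\bf 41}, 4866 (1990).

\bibitem{weingarten}
D. Weingarten, Mass inequalities for quantum chromodynamics, Phys. Rev. Lett. {\bf 51}, 1830 (1983).

\bibitem{dlee}
D. Lee, Inequalities for low-energy symmetric nuclear matter, arXiv:nucl-th/0407088.

\bibitem{anshu}
A. Anshu, S. Arunachalam, T. Kuwahara, and M. Soleimanifar, Sample-efficient learning of quantum many-body systems, arXiv:2004.07266.

\bibitem{convex}
Volume-independent strong convexity of quantum log-partition functions, arXiv:2612.44463.

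\bibitem{jylee}
J. Y. Lee, Charge scrambling in strong-to-weak spontaneous symmetry breaking, arXiv:2605.05288.

\bibitem{wightman}
Z. Liu, L. Chen, Y. Zhang, S. Zhou, and P. Zhang, Diagnosing strong-to-weak symmetry breaking via Wightman correlators, arXiv:2410.09327;
Z. Weinstein, Efficient detection of strong-to-weak spontaneous symmetry breaking via the R\'enyi-1 correlator, arXiv:2410.23512.

\bibitem{lr}
M. B. Hastings and T. Koma, Spectral gap and exponential decay of correlations, Commun. Math. Phys. {\bf 265}, 781 (2006);
B. Nachtergaele, R. Sims, and A. Young, Lieb-Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems, arXiv:1705.08553.

\bibitem{yosida}
K. Yosida, Paramagnetic susceptibility in superconductors, Phys. Rev. {\bf 110}, 769 (1958).

\bibitem{yang}
C. N. Yang, Concept of off-diagonal long-range order and the quantum phases of liquid He and of superconductors, Rev. Mod. Phys. {\bf 34}, 694 (1962).

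\bibitem{gibbs}
C.-F. Chen, M. J. Kastoryano, and A. Gily\'en, An efficient and exact noncommutative quantum Gibbs sampler, arXiv:2311.09207;
C.-F. Chen and C. Rouz\'e, Quantum Gibbs states are locally Markovian, arXiv:2504.02208.

\bibitem{hirsch}
J. E. Hirsch, Discrete Hubbard-Stratonovich transformation for fermion lattice models, Phys. Rev. B {\bf 28}, 4059 (1983).

\bibitem{lowdin}
P.-O. L\"owdin, Quantum theory of many-particle systems. I, Phys. Rev. {\bf 97}, 1474 (1955).

\bibitem{paris}
S. Nascimb\`ene, N. Navon, S. Pilati, F. Chevy, S. Giorgini, A. Georges, and C. Salomon, Fermi-liquid behavior of the normal phase of a strongly interacting gas of cold atoms, Phys. Rev. Lett. {\bf 106}, 215303 (2011).

\end{thebibliography}
\end{document}
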